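# Three projections: the exact threshold between convergence and divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that three orthogonal projections are applied in an order in which, from any position $n$ on, each occurs within $g(n)$ steps, where $g$ is nondecreasing. We prove that all such products converge strongly if and only if $\sum_n 1/(n\sqrt{g(n)})=\infty$. Thus gaps of size $(\log n)^2$ force convergence, while gaps of size $(\log n)^{2+\varepsilon}$ allow divergence. The same criterion holds for four projections. We also show that the best constant in Sakai's inequality for three projections with quasi-period $m$ has order $\sqrt m$.

## 1. Introduction

Let $P_1,\dots,P_K$ be orthogonal projections in a Hilbert space $H$. The *orbit* of $x_0\in H$ along a word $w\in\{1,\dots,K\}^{\mathbb N}$ is the sequence $x_n=P_{w_n}x_{n-1}$. A *window* is a finite interval of positions. It is *complete* if all $K$ letters occur in it.

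### Previous results

Amemiya and Ando [1] proved that every orbit converges weakly, and raised the question of norm convergence.

*Divergence.* Paszkiewicz gave a counterexample with five projections [11]. The reduction to three is due to Paszkiewicz [12] and to Kopecká and Müller [7]. Kopecká and Paszkiewicz [8] found three projections for which every nonzero vector has a divergent orbit. Kopecká [6] related divergence to the geometry of the subspaces. In these constructions the exponents are chosen successively "large enough", and no bound is given on how long a projection may be absent.

*Convergence.* Norm convergence holds for periodic words (Halperin [3]). It also holds for words with a *quasi-period* $m$, meaning that every window of length $m$ is complete (Sakai [13]). Sakai proved
$$\|x_n-x_0\|^2\le S\,(\|x_0\|^2-\|x_n\|^2)\tag{1}$$
with $S=(m-1)(m-2)+3$, and asked whether convergence holds for a larger class of words.

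Melo, da Cruz Neto and de Brito [10] proved convergence for *quasi-normal* words. These have disjoint complete windows of a fixed length, at positions $r_k$ with $\sum 1/r_k=\infty$. For three letters this covers gaps of order $\log n$. See also Thimm [14] and, for countably many projections, Eskandari and Moslehian [2].

### New results

Let $g:\mathbb N\to\{K,K+1,\dots\}$ be nondecreasing. Call $w$ **$g$-recurrent** if the window $\{n,\dots,n+g(n)-1\}$ is complete for every $n\ge1$.

**Theorem A.** *Let $K\in\{3,4\}$.*

1. *If $\displaystyle\sum_n\frac1{n\sqrt{g(n)}}=\infty$, then every orbit of $K$ orthogonal projections along a $g$-recurrent word converges in norm.*

2. *If $\displaystyle\sum_n\frac1{n\sqrt{g(n)}}<\infty$, then for each $\delta>0$ there is a $g$-recurrent word with the following property. Every infinite-dimensional Hilbert space contains $K$ orthogonal projections and a unit vector whose orbit along this word passes within $\delta$ of every member of an infinite orthonormal sequence. For $\delta<1/2$, this orbit diverges in norm.*

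For example, gaps of order $(\log n)^2(\log\log n)^2$ force convergence, and gaps of order $(\log n)^2(\log\log n)^{2+\varepsilon}$ do not. Part 2 strengthens the three-projection theorem, and part 1 shows that the strengthening is best possible.

The theorem of [8] improves in the same way.

**Corollary B.** *Let $K=3$ and $\sum_n1/(n\sqrt{g(n)})<\infty$. Every infinite-dimensional Hilbert space contains three orthogonal projections such that every nonzero vector has a divergent orbit along some word that satisfies the $g$-recurrence condition for all large $n$.*

We also determine the order of the best constant in (1).

**Theorem C.** *For $m\ge3$, let $S(m)$ be the least constant such that (1) holds for all $n$ and all orbits of three orthogonal projections along words with quasi-period $m$. Then*
$$c\sqrt m\le S(m)\le14\sqrt m$$
*with an absolute constant $c>0$.*

The convergence proof adapts an argument of Jones [5] for greedy algorithms. The upper bound in Theorem C uses Sakai's device of shortening an interval from the end with more energy. Steering an orbit along quarter circles between orthonormal vectors goes back to Hundal [4] and Paszkiewicz [11]. Our way of steering is different and is modelled on switched-capacitor circuits. It does not rely on the earlier counterexamples.

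**Conventions.** Scalars are real. The complex case follows by taking real parts of inner products in the positive results and by complexifying the examples. We put $Q_i=I-P_i$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on objects already fixed, but never on running indices or on the time $t$.

## 2. Convergence

Put $d_n=x_{n-1}-x_n=Q_{w_n}x_{n-1}$, so that $\|d_n\|^2=\|x_{n-1}\|^2-\|x_n\|^2$. For a window $I$ and a vector $y$, put
$$\theta(I)=\Big(\sum_{n\in I}\|d_n\|^2\Big)^{1/2},\qquad \|y\|_*=\max_i\|Q_iy\|.$$
Since $d_n\in\operatorname{ran}Q_{w_n}$, we have
$$|\langle x_a-x_b,y\rangle|\le\|y\|_*\sum_{a<n\le b}\|d_n\|.\tag{2}$$

The first lemma is classical; compare [9].

**Lemma 1.** *If at most two letters occur in $I=\{a+1,\dots,b\}$, then $\{x_a,\dots,x_b\}$ has diameter at most $\sqrt2\,\theta(I)$.*

*Proof.* After deleting repeated letters, $x_{a+1},\dots,x_b$ becomes an alternating orbit $z_0,z_1,\dots$. Let $i<j$. By self-adjointness, $\langle z_i,z_j\rangle$ equals $\langle z_i,z_{j-1}\rangle$ if $j-i$ is even, and $\langle z_{i+1},z_j\rangle$ if $j-i$ is odd. Hence $\langle z_i,z_j\rangle=\|z_l\|^2\ge\|z_j\|^2$ for some $l\in[i,j]$. Therefore
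$$\|z_i-z_j\|^2\le\|z_i\|^2-\|z_j\|^2.$$
Add the first step $d_{a+1}$ and use Cauchy–Schwarz. ∎

**Lemma 2.** *If $K\in\{3,4\}$, every complete window $I$ contains a position $a$ with $\|x_a\|_*\le3\theta(I)$.*

*Proof.* Let $\{a,\dots,b\}$ be a minimal complete subwindow. The distinct letters $w_a,w_b$ occur only once in it, so at most two letters occur strictly between $a$ and $b$. Lemma 1 gives $\|x_a-x_l\|\le(\sqrt2+1)\theta(I)$ for $a\le l\le b$. Each letter $i$ equals some such $w_l$, and then $\|Q_ix_a\|\le\|x_a-x_l\|$. ∎

**Proof of Theorem A(1).** For $k\ge0$, let $\nu_k$ be the largest number of disjoint complete windows in $[2^k,2^{k+1})$. Since $\nu_k\ge\lfloor2^k/g(2^{k+1})\rfloor$, we have
$$(\nu_k/2^k)^{1/2}\ge g(2^{k+1})^{-1/2}-2^{-k/2}.$$
By Cauchy condensation,
$$\sum_k(\nu_k/2^k)^{1/2}=\infty.\tag{3}$$
We show that (3) alone implies convergence.

Let $\theta_k=\theta([2^k,2^{k+1}))$ and $a_k=\sum_{j\le k}2^{(j-k)/2}\theta_j$. Both sequences belong to $\ell^2$, and
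$$\sum_{n<2^{k+1}}\|d_n\|\le2^{k/2}a_k.$$
If $\nu_k\ge1$, Lemma 2 gives $m_k\in[2^k,2^{k+1})$ with $\|x_{m_k}\|_*\le3\theta_k/\sqrt{\nu_k}$. The numbers $\lambda_k=\|x_{m_k}\|_*\sum_{n\le m_k}\|d_n\|$ then satisfy
$$(\nu_k/2^k)^{1/2}\lambda_k\le3\theta_ka_k.$$
The right side is summable. By (3), $\lambda_k\to0$ along a subsequence.

For $n\le m_k$, (2) gives
$$\|x_n-x_{m_k}\|^2=\|x_n\|^2-\|x_{m_k}\|^2-2\langle x_n-x_{m_k},x_{m_k}\rangle\le\|x_n\|^2-\|x_{m_k}\|^2+2\lambda_k.$$
Let $L=\lim\|x_n\|^2$. The triangle inequality and passage to the subsequence give
$$\|x_n-x_{n'}\|\le(\|x_n\|^2-L)^{1/2}+(\|x_{n'}\|^2-L)^{1/2}.$$
So the orbit is Cauchy. ∎

**Proof of the upper bound in Theorem C.** Cut $\{1,\dots,n\}$, from the left, into shortest possible complete windows $I_1,\dots,I_L$ and an incomplete remainder. Each $I_j$ has length at most $m$, and only two letters occur before its last position.

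Put $\theta_j=\theta(I_j)$. Let $z_0=x_0$, and let $z_j$ be the orbit point at the end of $I_j$. Lemma 1 gives $\|z_{j-1}\|_*,\|z_j\|_*\le3\theta_j$.

Put $F(i,j)=\|z_{i-1}-z_j\|^2$, so that $F(i,i-1)=0$. Expanding squares and using (2), we obtain for $i\le j$
$$F(i,j)\le F(i+1,j)+\theta_i^2+6\sqrt m\,\theta_i\theta_j,\qquad F(i,j)\le F(i,j-1)+6\sqrt m\,\theta_i\theta_j.$$
Use the first inequality if $\theta_i\ge\theta_j$, and the second otherwise. Induction gives $F(1,L)\le7\sqrt m\sum_j\theta_j^2$. Applying Lemma 1 to the remainder yields (1) with $S=14\sqrt m$. ∎

## 3. Divergence from an approximate orbit

Let $(e_k)_{k\ge1}$ be orthonormal, and let $(N_k)$ be positive integers with
$$N_{k+1}\asymp N_k,\qquad N_k\lesssim k^{3/2}.\tag{4}$$
The following proposition is proved in Sections 4–6.

**Proposition 3.** *There are three orthogonal projections in a separable Hilbert space containing $(e_k)$, a word $w=W_1W_2\cdots$, and vectors $y_n$ with the following properties.*

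**(a)** *$W_k$ is a concatenation of $4^k$ cells. Each cell is either a pair of letters or the "full" cell $123$. The first $2^k$ cells of $W_k$ are full, and so is every $N_k^2$-th cell.*

**(b)** *We have $y_n-y_{n-1}=p_n+\varepsilon_n$, where $p_n\in\operatorname{ran}Q_{w_n}$, and*
$$\sum_{n\text{ in }W_k}\big(\|Q_{w_n}y_n\|^2+\|p_n\|^2+\|\varepsilon_n\|\big)\lesssim\frac1{N_k}.$$

**(c)** *If $n_k$ is the length of $W_1\cdots W_{k-1}$, then $\|y_{n_k}-e_k\|\to0$.*

Suppose that $x_n=P_{w_n}x_{n-1}$ for $n>a$, and put $z_n=x_n-y_n$. Since $P_{w_n}p_n=0$,
$$z_n=P_{w_n}(z_{n-1}-\varepsilon_n)-Q_{w_n}y_n.\tag{5}$$
The two terms are orthogonal. Induction therefore gives
$$\|z_n\|\le\|z_a\|+\sum_{a<l\le n}\|\varepsilon_l\|+\Big(\sum_{a<l\le n}\|Q_{w_l}y_l\|^2\Big)^{1/2}.\tag{6}$$

**Proof of Theorem A(2).** This proof works for every $K\ge3$. Put
$$a_k=\min\big(\tfrac12\sqrt{g(2^k)},\,k^{3/2}\big),\qquad N_k=\Big\lceil\min_{1\le j\le k}2^{k-j}a_j\Big\rceil.$$
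The sequence $(a_k)$ is nondecreasing, and $\sum1/a_k<\infty$. Moreover,
$$N_k\le N_{k+1}\le2N_k,\qquad N_k\le a_k+1,\qquad \frac1{N_k}\le\sum_{j\le k}\frac{2^{j-k}}{a_j}.$$
Hence (4) holds, $\sum1/N_k<\infty$, and $2N_k^2+2K\le g(2^k)$ for all large $k$.

Apply Proposition 3 and choose $k_0$ large. Start at $e_{k_0}$ and use the word $W_{k_0}W_{k_0+1}\cdots$. By (b), (c) and (6), the orbit passes within $\delta$ of every $e_k$ with $k\ge k_0$. If $K>3$, put $P_4=\dots=P_K=I$ and replace each full cell by $12\cdots K$.

We check $g$-recurrence, numbering the positions of this word from $1$. If $n\le2^{k_0}$, the $K$ letters starting at $n$ lie in the initial cyclic part, so they form a complete window. Otherwise, if $n$ lies in $W_k$, then $n\ge2^k$. By (a), the $2N_k^2+2K$ letters starting at $n$ contain a full cell, and $2N_k^2+2K\le g(2^k)\le g(n)$.

Finally, embed the separable example in $H$ and extend the projections by zero. ∎

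**Proof of Corollary B.** We use the reduction from [8]. In the separable example, let $Z$ be the set of vectors whose orbits converge along every word that is $g$-recurrent from some position on. This is a proper closed subspace.

Since $g$ is nondecreasing, this class of words is closed under prefixing a letter. Hence $Z$ is invariant under each $P_i$, and so is $Z^\perp$. Every nonzero vector of $Z^\perp$ has a divergent orbit of the required kind. By the weak convergence theorem [1], $Z^\perp$ is infinite-dimensional. Write $H$ as an orthogonal sum of copies of $Z^\perp$ and take direct sums of the restricted projections. ∎

**Proof of the lower bound in Theorem C.** Take $N_k=\lceil k^{3/2}\rceil$, start at $y_{n_k}$, and apply $W_k$. By (6), $\|z_n\|\lesssim N_k^{-1/2}$ throughout $W_k$. So the distance between the first and last orbit points tends to $\sqrt2$ as $k\to\infty$.

By (5),
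$$\|Q_{w_n}(z_{n-1}-\varepsilon_n)\|^2=\|z_{n-1}-\varepsilon_n\|^2-\|z_n\|^2+\|Q_{w_n}y_n\|^2.$$
By telescoping and (b), the sum of these quantities over $W_k$ is $O(1/N_k)$. Since
$$d_n=Q_{w_n}(z_{n-1}-\varepsilon_n)+Q_{w_n}y_n-p_n,$$
the loss of squared norm over $W_k$ is $\sum\|d_n\|^2\lesssim1/N_k$.

The word $W_k123123\cdots$ has quasi-period $2N_k^2+6$. Thus $S(2N_k^2+6)\gtrsim N_k$ for large $k$. As $S$ is nondecreasing, $S\ge1$ and $N_{k+1}\asymp N_k$, the bound follows for all $m$. ∎

## 4. Networks

We first build a continuous-time version of the approximate orbit. Time runs through $[1,\infty)$, and *block $k$* is $[k,k+1)$. All partitions use half-open intervals. The curve to be followed is
$$\xi(t)=\cos\tau\;e_k+\sin\tau\;e_{k+1},\qquad \tau=\tfrac\pi2(t-k),\quad t\in[k,k+1).$$

Consider a set of *switches* $R=\bigsqcup_{k\ge1}R_k$, with each $R_k$ finite. Each switch $r$ has:

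- a vector $f_r$ in a common separable Hilbert space containing $(e_k)$;
- a Lipschitz function $q_r:[1,\infty)\to\mathbb R$;
- an *on-set* $O_r\subset[1,\infty)$, meeting each block in a finite union of intervals.

Define the curve, the *currents* and the *voltages* by
$$X(t)=e_1+\sum_rq_r(t)f_r,\qquad c_r=q_r',\qquad v_r=\langle f_r,X\rangle.$$
For $r\in R_k$, let $\gamma_r=N_k$ on $O_r$ and $\gamma_r=1/N_k$ elsewhere. The *action* of $r$ is
$$A_r=\int_1^\infty\big(\gamma_rv_r^2+\gamma_r^{-1}c_r^2\big)\,dt.$$

These data form a **network** if the following conditions hold for some integer $D\ge1$, where $J_k=[k-D,k+D+1)\cap[1,\infty)$.

- **(N1)** For $r\in R_k$, the function $q_r$ vanishes to the left of $J_k$, and $c_r,v_r$ vanish outside $J_k$. Also, $f_r\perp f_{r'}$ if $r'\in R_{k'}$ and $|k-k'|\ge2$.
- **(N2)** $\|X(t)-\xi(t)\|\to0$ as $t\to\infty$.
- **(N3)** $\sum_{r\in R_k}A_r\lesssim1/N_k$.

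By (N1), the sum defining $X$ is locally finite. In Section 6, a switch will be used in every cell while it is on, and about once in $N_k^2$ cells while it is off. This is the reason for the ratio $N_k^2$ between the two values of $\gamma_r$.

A *scale* is a sequence of integers $M_k\ge k^2$ with $M_{k+1}\asymp M_k$. In particular $N_k\lesssim M_k$. A network has *size $(M_k)$* if
$$|R_k|\lesssim M_k,\qquad \|f_r\|+\|c_r\|_\infty\lesssim M_k\quad(r\in R_k).$$
In that case $\|X'\|\lesssim M_k^3$ on $J_k$. Since $X$ is bounded, it follows that
$$|v_r|\lesssim M_k,\qquad |v_r'|\lesssim M_k^4\qquad(r\in R_k).\tag{7}$$

A *simplex system* is a family $u_1,\dots,u_m$ with $\langle u_i,u_j\rangle=\delta_{ij}-1/m$. It satisfies $\sum_i u_i=0$. Every simplex system introduced below lies in its own new orthogonal summand.

The next lemma replaces each switch by up to three switches "in series", with new on-sets.

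**Lemma 4 (substitution).** *Let a network have size $(M_k)$. Suppose that for each $r\in R_k$ we are given $m_r\in\{1,2,3\}$, new on-sets $O_{r,1},\dots,O_{r,m_r}$, and a number $0<\kappa_r\lesssim M_k^{-12}$. Suppose also that, for each such $r$, the interval $J_k$ is partitioned into finitely many "fast" and "slow" intervals as follows.*

**(F)** *Every fast interval $T$ lies in $O_r$, has length $|T|\lesssim\kappa_rM_k^{-12}$, and satisfies $|T\cap O_{r,\sigma}|\ge|T|/16$ for every $\sigma$.*

**(S)** *Every slow interval is disjoint from $O_r$ and from at least one $O_{r,\sigma}$. The number of slow intervals is $\lesssim\kappa_r^{-1}M_k^{-12}$.*

*Then there is a network with switches $(r,\sigma)$ and on-sets $O_{r,\sigma}$. It has size $(\widetilde M_k)$ for every scale satisfying $M_k+\kappa_r^{-1/2}\lesssim\widetilde M_k$ for $r\in R_k$.*

*Proof.* Fix $r\in R_k$ and write $M,N,m,\kappa$ for $M_k,N_k,m_r,\kappa_r$. The new switches $(r,\sigma)$ keep the index $k$. Take a simplex system $(u_{r,\sigma})_{\sigma\le m}$ and put
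$$f_{r,\sigma}=f_r/m+\kappa^{-1/2}u_{r,\sigma}.$$

*Moving the current.* On each fast interval $T$, put
$$\bar c_{r,\sigma}=\frac{\int_Tc_r}{|T\cap O_{r,\sigma}|}\,\mathbf 1_{O_{r,\sigma}}.$$
Elsewhere put $\bar c_{r,\sigma}=c_r$. Then $|\bar c_{r,\sigma}|\lesssim M$. The function $b_{r,\sigma}(t)=\int_1^t(\bar c_{r,\sigma}-c_r)$ vanishes outside the fast intervals, and
$$|b_{r,\sigma}|\lesssim\kappa M^{-11}.\tag{8}$$

*Moving the voltage.* Choose a step function $\sigma_r:\mathbb R\to\{1,\dots,m\}$ that is constant on each slow interval, with a value $\sigma$ for which $O_{r,\sigma}$ misses that interval. It can be chosen with no more jumps than there are slow intervals.

Let $a_{r,\sigma}(t)$ be the mean of $\mathbf 1_{\{\sigma_r=\sigma\}}$ over $[t,t+\kappa M^6]$. Then
$$0\le a_{r,\sigma}\le1,\qquad\sum_\sigma a_{r,\sigma}=1,\qquad|a_{r,\sigma}'|\le\kappa^{-1}M^{-6}.$$
By (S), we have $a_{r,\sigma}=\mathbf 1_{\{\sigma_r=\sigma\}}$ for all $\sigma$ outside a set $Z_r$ of measure $O(M^{-6})$.

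Put
$$\ell_{r,\sigma}=\kappa v_r(a_{r,\sigma}-1/m),\qquad q_{r,\sigma}=q_r+b_{r,\sigma}+\ell_{r,\sigma}.$$
By (7), $|\ell_{r,\sigma}'|\lesssim M^{-5}$. So the new current is
$$c_{r,\sigma}=\bar c_{r,\sigma}+O(M^{-5}).\tag{9}$$

*The new curve.* Since $\sum_\sigma u_{r,\sigma}=0$ and $\sum_\sigma\ell_{r,\sigma}=0$, the new curve is
$$\widetilde X=X+\sum_r\kappa_r^{1/2}v_r\sum_\sigma a_{r,\sigma}u_{r,\sigma}+\sum_{r,\sigma}b_{r,\sigma}f_{r,\sigma}.$$
On block $k$, only $O(M)$ terms of these sums are nonzero. By (7) and (8), $\|\widetilde X-X\|\lesssim M^{-4}$ there. This gives (N2).

Taking the inner product with $f_{r,\sigma}$ gives
$$v_{r,\sigma}=a_{r,\sigma}v_r+\sum_{r',\sigma'}b_{r',\sigma'}\langle f_{r',\sigma'},f_{r,\sigma}\rangle=a_{r,\sigma}v_r+O(M^{-11}).\tag{10}$$
Indeed, the terms with $r'=r$ are $O(\kappa M^{-11}(M^2+\kappa^{-1}))$. There are $O(M)$ other nonzero terms, each $O(M^{-21})$. They all have $r'\in R_{k'}$ with $|k'-k|\le1$. Thus (N1) holds with $D+1$ in place of $D$.

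*The action.* We have $\gamma_{r,\sigma}a_{r,\sigma}^2\le\gamma_r$ on $J_k\setminus Z_r$. On fast intervals this holds because $\gamma_r=N$. On slow intervals, outside $Z_r$, either $a_{r,\sigma}=0$ or $(r,\sigma)$ is off.

We also have
$$\int\gamma_{r,\sigma}^{-1}\bar c_{r,\sigma}^2\le16\int\gamma_r^{-1}c_r^2.$$
On fast intervals this is Cauchy–Schwarz, since $\bar c_{r,\sigma}$ is supported in $O_{r,\sigma}$ there. On slow intervals it holds because $\gamma_r^{-1}=N$.

Combining these facts with (7), (9) and (10), we get
$$A_{r,\sigma}\lesssim A_r+N(M^2M^{-6}+M^{-10})\lesssim A_r+M^{-3}.$$
Summing over $r\in R_k$ proves (N3). The size bound follows from (9) and the definition of $f_{r,\sigma}$. ∎

## 5. A network with three colours

A network is **$L$-coloured** if there are a function $\chi:[1,\infty)\to\{1,\dots,L\}$ and colours $j(r)\in\{1,\dots,L\}$ such that $O_r=\chi^{-1}(j(r))$.

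A network is **tame** if, for some scale of the form $M_k=\lceil\exp(Ck^{4/5})\rceil$, it has size $(M_k)$ and block $k$ splits into $O(M_k)$ intervals, called *pieces*, on which the indicators of all on-sets are constant. For a coloured network we also require $\chi$ to be constant on pieces.

**Proposition 5.** *There is a tame $3$-coloured network.*

### Step 1. A network with four chains of on-sets

Fix $k$. Put $N=N_k$, $B=\lceil\sqrt N\rceil$, $\alpha=e_{k+1}$ and $\beta=e_k+e_{k+1}$. On block $k$,
$$\xi'=\mu(\alpha-\rho\beta),\qquad\langle\alpha-\rho\beta,\xi\rangle=0,\tag{11}$$
where
$$\mu=\frac\pi2(\cos\tau+\sin\tau),\qquad\rho=\frac{\sin\tau}{\cos\tau+\sin\tau}.$$
The function $\rho$ increases from $0$ to $1$. We approximate it using two digits in base $B$. Write
$$\lfloor B^2\rho\rfloor=Bj_1+j_2,\qquad 0\le j_1,j_2<B.$$
The digits are constant on each of $B^2$ *basic intervals* of the block.

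For $i=(d,l)\in\{1,2\}\times\{1,\dots,B\}$, put $\omega_i=B^{-d}$ and $s_i=\mathbf 1_{\{l\le j_d\}}$. Then
$$\Omega:=\sum_i\omega_i\in[1,2],\qquad \hat\rho:=\sum_i\omega_is_i\ \text{ satisfies }\ |\hat\rho-\rho|\le1/N.$$
Extend $\mu,\rho,\hat\rho,s_i$ by zero outside the block.

Let $\tilde s_i(t)$ be the mean of $s_i$ over $[t,t+k^{-6}]$, and put $\tilde\rho=\sum_i\omega_i\tilde s_i$. Outside a set $Z$ of measure $O(Nk^{-6})$, we have $\tilde s_i=s_i$ for all $i$. Define
$$\psi_i=-\frac{\langle\alpha,\xi\rangle}{2B}+\omega_i\tilde s_i\langle\beta,\xi\rangle+\frac{\omega_i}{\Omega}\langle\alpha-\tilde\rho\beta,\xi\rangle.$$
These functions vanish outside $(k-1,k+2)$. They satisfy $\sum_i\psi_i=0$, $|\psi_i|\lesssim1$ and $|\psi_i'|\lesssim k^6$.

Take a simplex system $(u_i)$ of $2B$ vectors. The set $R_k$ consists of switches $(i,s)$, with $s\in\{0,1\}$, and one further switch $*$. They are given by
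$$O_{i,s}=\{t\in[k,k+1):s_i(t)=s\},\qquad f_{i,s}=\omega_i^{-1/2}\Big(\frac\alpha{2B}-s\omega_i\beta+k^4u_i\Big),$$
$$q_{i,s}(t)=\omega_i^{1/2}\Big(\int_1^t\mu\mathbf 1_{O_{i,s}}+(1-s)k^{-8}\psi_i(t)\Big),$$
and
$$O_*=\varnothing,\qquad f_*=\beta,\qquad q_*(t)=\int_1^t\mu(\hat\rho-\rho).$$

Using $\sum u_i=0$ and $\sum\psi_i=0$, we find
$$\sum_{r\in R_k}q_r(t)f_r=\int_1^t\mu(\alpha-\rho\beta)+k^{-4}\sum_i\psi_i(t)u_i.$$
By (11), $X$ is therefore $\xi$ plus the sum over $k$ of the last terms. This gives (N2). It also gives $v_*=\langle\beta,\xi\rangle$ and
$$v_{i,s}=\omega_i^{1/2}\Big((\tilde s_i-s)\langle\beta,\xi\rangle+\Omega^{-1}\langle\alpha-\tilde\rho\beta,\xi\rangle\Big).$$
Thus (N1) holds with $D=1$.

Everywhere, $|v_{i,s}|+|c_{i,s}|\lesssim\omega_i^{1/2}$. On $O_{i,s}\setminus Z$, (11) gives $|v_{i,s}|\lesssim\omega_i^{1/2}/N$. Outside $O_{i,s}$ we have $|c_{i,s}|\lesssim\omega_i^{1/2}k^{-2}$. Hence, by (4),
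$$A_{i,s}\lesssim\omega_i\big(N^{-1}+N^2k^{-6}+Nk^{-4}\big)\lesssim\omega_i/N.$$
Also $|v_*|\lesssim1$ and $|c_*|\lesssim1/N$, so $A_*\lesssim1/N$. Since $\Omega\le2$, condition (N3) follows.

This network has size $(k^5)$. For fixed $d$ and $s$, the sets $O_{(d,l),s}$ are nested as $l$ varies. Adjoining $*$ to one of these families, we split $R_k$ into four *chains*. Each chain has at most $B+1$ switches, and their on-sets are nested unions of basic intervals.

### Step 2. Sixteen on-sets

We encode the state of a chain by a switching frequency. Put $M=k^5$. List a chain of $R_k$ as $r_1,r_2,\dots$, with $O_{r_1}\supset O_{r_2}\supset\cdots$.

On a basic interval, exactly the switches $r_1,\dots,r_j$ of this chain are on, for some $j\ge0$. Cut that interval into $M^{25j}$ equal tiles. Put the left halves of the tiles into a set $U$ and the right halves into a set $U'$.

Use one pair $(U,U')$ for each of the four chains and each parity of $k$, taking unions over all blocks of that parity. This defines sixteen sets.

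For $r_l$, take the new on-sets $U,U'$ and $\kappa_{r_l}=M^{12-25l}$. We partition $J_k$ as follows.

- The fast intervals are the tiles with $j\ge l$. Their length is at most $M^{-25l}=\kappa_{r_l}M^{-12}$.
- The slow intervals are the half-tiles with $j<l$, together with the neighbouring blocks, which miss both $U$ and $U'$. Their number is at most
$$2+2B^2M^{25(l-1)}\lesssim M^{25l-24}=\kappa_{r_l}^{-1}M^{-12}.$$

Lemma 4 gives a network whose on-sets all belong to a list $U_1,\dots,U_{16}$. This network is tame, because
$$M^{25(B+1)+1}=\exp\big(O(k^{3/4}\log k)\big)\lesssim\exp(k^{4/5}).$$

### Step 3. Seventeen colours

Let $(M_k)$ now witness the tameness of this network. Cut each piece of block $k$ into $M_k^{25}$ equal tiles, and each tile into sixteen equal parts. Give the $j$-th part colour $j$ if the piece lies in $U_j$, and colour $17$ otherwise. Call this colouring $\chi$.

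For $r\in R_k$ with on-set $U_j$, take $m_r=1$, $O_{r,1}=\chi^{-1}(j)$ and $\kappa_r=M_k^{-13}$. Within $J_k$, declare the tiles inside $U_j$ fast and the pieces outside $U_j$ slow. Conditions (F) and (S) hold, since $M_{k'}\asymp M_k$ for all blocks $k'$ in $J_k$. Lemma 4 gives a tame $17$-coloured network.

### Step 4. Removing a colour

Suppose we have a tame $L$-coloured network with $L\ge4$ and scale $(M_k)$. Recolour the pieces of block $k$ as follows.

- Cut a piece of colour $j\le3$ into $M_k^{50}$ equal tiles. Give the two halves of each tile the two colours in $\{1,2,3\}\setminus\{j\}$.
- Cut a piece of colour $4$ into $M_k^{25}$ equal tiles. Give the three thirds of each tile the colours $1,2,3$.
- Cut a piece of colour $j\ge5$ into $M_k^{25}$ equal tiles and keep its colour.

We apply Lemma 4. For $r\in R_k$, the fast intervals are the tiles in $J_k$ of old colour $j(r)$. The remaining choices depend on $j(r)$.

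*Case $j(r)\le3$.* The new on-sets are the two new colour classes indexed by $\{1,2,3\}\setminus\{j(r)\}$, and $\kappa_r=M_k^{-38}$. The slow intervals are the thirds of tiles of old colour $4$, and the pieces of old colours other than $4$ and $j(r)$.

A third of a tile, or a piece of old colour at least $5$, has only one new colour. So it misses one of the two on-sets. A piece of old colour $j'\le3$ with $j'\ne j(r)$ misses the new colour class $j'$, which is one of the two on-sets.

There are $O(M_k^{26})$ slow intervals, and the fast intervals have length $O(M_k^{-50})$. Thus (F) and (S) hold.

*Case $j(r)=4$.* The new on-sets are the new colour classes $1,2,3$, and $\kappa_r=M_k^{-13}$. The slow intervals are the $O(M_k)$ pieces of other old colours. Each misses at least one of the new colours $1,2,3$. The fast intervals have length $O(M_k^{-25})$, so (F) and (S) hold.

*Case $j(r)\ge5$.* Keep the on-set, with $m_r=1$ and $\kappa_r=M_k^{-13}$. The slow intervals are the pieces of other old colours, and the same bounds apply.

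The resulting network is tame and does not use colour $4$. After relabelling, it is $(L-1)$-coloured. Fourteen applications of this step prove Proposition 5. ∎

## 6. From three colours to three projections

We now prove Proposition 3. Take a tame $3$-coloured network in a space $H_0$, with colouring $\chi$ and scale $(M_k)$.

Call a quantity attached to block $k$ *negligible* if it is $O(M_k^C2^{-k})$ for some constant $C$. By tameness, negligible quantities tend to zero and are $O(1/N_k)$.

### The projections

Put $h_k=4^{-k}$, and let $\eta_r=(N_kh_k)^{1/2}$ for $r\in R_k$. Tameness gives
$$\sum_r\eta_r^2\|f_r\|^2<\infty.\tag{12}$$

Work in $H_0\oplus\ell^2(R)$, and let $(\mathbf u_r)$ be the standard orthonormal basis of $\ell^2(R)$. Put $s_{r,j(r)}=0$, and give $s_{r,i}$ the values $+1$ and $-1$ on the other two letters $i$. Define
$$\varphi_{r,i}=\eta_rf_r+s_{r,i}\mathbf u_r\qquad(i\ne j(r)).$$
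Let $Q_i$ be the orthogonal projection onto the closed span of $\{\varphi_{r,i}:j(r)\ne i\}$, and let $P_i=I-Q_i$.

For fixed $i$ and finite sums over $r$ with $j(r)\ne i$, (12) gives
$$\sum a_r^2\le\Big\|\sum a_r\varphi_{r,i}\Big\|^2\lesssim\sum a_r^2.\tag{13}$$
The left inequality and Cauchy–Schwarz imply that, for every $y$,
$$\|Q_iy\|^2\le\sum_{r:\,j(r)\ne i}\langle\varphi_{r,i},y\rangle^2.\tag{14}$$

### The word

Divide block $k$ into $4^k$ *cells* of length $h_k$. A cell is *exceptional* if it is among the first $2^k$ cells of the block, or if $\chi$ is not constant on its closure. There are $O(2^k+M_k)$ exceptional cells in block $k$.

A cell is *full* if it is exceptional or if its number within the block is divisible by $N_k^2$. All other cells are *ordinary*.

For a full cell write $123$. For an ordinary cell of colour $j$, write the two letters different from $j$. This defines $W_k$, and (a) holds.

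Let $t_C$ be the right endpoint of a cell $C$. Put $t_n=t_C$ if position $n$ belongs to $C$, and $t_0=1$.

A cell *serves* $r$ if it is full, or ordinary of colour $j(r)$. It then contains both letters different from $j(r)$. For such a cell put
$$\Delta_{r,C}=q_r(t_C)-q_r(t'),$$
where $t'$ is the right endpoint of the previous cell serving $r$, or $t'=1$ if there is none.

Let $G_{r,C}$ be the interval from $t'$ to the left endpoint of $C$. It consists of ordinary cells of colours other than $j(r)$. For $C$ in block $k$, we therefore have
$$G_{r,C}\cap O_r=\varnothing,\qquad|G_{r,C}|\lesssim N_k^2h_k.\tag{15}$$

### The approximate orbit

For $i\ne j(r)$, put $a_{r,i}(0)=q_r(1)$. If $w_n=i$ and the cell of position $n$ serves $r$, put $a_{r,i}(n)=q_r(t_n)$. Otherwise put $a_{r,i}(n)=a_{r,i}(n-1)$.

Let $\zeta_r(t)=s_{r,\chi(t)}\eta_rv_r(t)$, and define
$$y_n=e_1+\sum_r\sum_{i\ne j(r)}\frac{a_{r,i}(n)}{2\eta_r}\varphi_{r,i}+\sum_r\zeta_r(t_n)\mathbf u_r.$$
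The sums are finite by (N1).

If $n$ belongs to the cell $C$, then $y_n-y_{n-1}=p_n+\varepsilon_n$, where
$$p_n=\sum_{\substack{r:\ C\text{ serves }r\\ j(r)\ne w_n}}\frac{\Delta_{r,C}}{2\eta_r}\varphi_{r,w_n},\qquad
\varepsilon_n=\sum_r\big(\zeta_r(t_n)-\zeta_r(t_{n-1})\big)\mathbf u_r.$$
Clearly $p_n\in\operatorname{ran}Q_{w_n}$.

Fix a block $k$, and write $N=N_k$ and $h=h_k$. For cells in this block, $v_r$ or $\Delta_{r,C}$ can be nonzero only if $r\in R_{k'}$ with $|k'-k|\le D+2$. Call these $O(M_k)$ switches *nearby*. For them, $\eta_r^2\asymp Nh$, and $\gamma_r$ is comparable to $N$ on $O_r$ and to $1/N$ elsewhere.

The function $\chi$ has $O(M_k)$ jumps in $[k,k+1]$. By (7) and $\eta_r\asymp N^{1/2}2^{-k}$, the sum of the total variations of the $\zeta_r$ on $[k,k+1]$ is negligible. Hence
$$\sum_{n\text{ in }W_k}\|\varepsilon_n\|\quad\text{is negligible.}\tag{16}$$

The $H_0$-component of $y_n$ is
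$$X_n=e_1+\tfrac12\sum_r\sum_{i\ne j(r)}a_{r,i}(n)f_r.$$
Each $a_{r,i}(n)$ is a value of $q_r$ at a time within $O(N^2h)$ of $t_n$. Therefore
$$\|X_n-X(t_n)\|\lesssim M_k^5h\qquad(n\text{ in }W_k).\tag{17}$$

The $\mathbf u_r$-coordinate of $y_n$ is
$$\zeta_r(t_n)+\frac{\pi_r(n)}{2\eta_r},\qquad\text{where }\ \pi_r(n)=\sum_{i\ne j(r)}s_{r,i}a_{r,i}(n).$$
We have $\pi_r(n)=0$ if the current cell $C$ does not serve $r$, or if $n$ is its last position. In the remaining cases $|\pi_r(n)|\le|\Delta_{r,C}|$.

At the last position of $W_k$, it follows that $\|y_n-X(k+1)\|$ is negligible. Together with (N2), this proves (c).

### The energy estimate

For $i=w_n\ne j(r)$,
$$\langle\varphi_{r,i},y_n\rangle=\eta_rv_r(t_n)\big(1+s_{r,i}s_{r,\chi(t_n)}\big)+\frac{s_{r,i}\pi_r(n)}{2\eta_r}+\eta_r\langle f_r,X_n-X(t_n)\rangle.\tag{18}$$

Suppose the current cell does not serve $r$. Then it is ordinary, and $i$, $\chi(t_n)$, $j(r)$ are three different letters. So $s_{r,i}s_{r,\chi(t_n)}=-1$, and the first two terms of (18) vanish.

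By (12) and (17), the squares of the last term of (18), summed over all $r$ and all $n$ in $W_k$, give a negligible quantity. Using (13) and (14), we obtain, up to a negligible term,
$$\sum_{n\text{ in }W_k}\big(\|Q_{w_n}y_n\|^2+\|p_n\|^2\big)\lesssim\sum_{r\text{ nearby}}\ \sum_{C\text{ serves }r}\Big(Nh\,v_r(t_C)^2+\frac{\Delta_{r,C}^2}{Nh}\Big),\tag{19}$$
where $C$ runs over cells of block $k$. Fix a nearby switch $r$.

*Voltage terms.* By (7), the oscillation of $v_r^2$ on an interval of length at most $N^2h$ is $O(M_k^7h)$. So we can compare sums with integrals at negligible cost.

- The ordinary cells serving $r$ lie in $O_r$. They contribute at most $N\int_{O_r}v_r^2$, plus a negligible term.
- The cells whose numbers are divisible by $N^2$ end disjoint intervals of length $N^2h$. They contribute at most $N^{-1}\int v_r^2$, plus a negligible term.
- The $O(2^k+M_k)$ exceptional cells contribute a negligible amount.

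The total is $O(A_r)$ plus a negligible term.

*Current terms.* Cauchy–Schwarz and (15) give
$$\frac{\Delta_{r,C}^2}{Nh}\lesssim\frac1N\int_Cc_r^2+N\int_{G_{r,C}}c_r^2\lesssim\int_{G_{r,C}\cup C}\gamma_r^{-1}c_r^2.$$
The intervals $G_{r,C}\cup C$ are pairwise disjoint, so these terms sum to $O(A_r)$.

By (N3), the left side of (19) is therefore $O(1/N_k)$. Together with (16), this proves (b). This completes the proof of Proposition 3, and hence of Theorem A, Corollary B and Theorem C. ∎

## 7. More than four projections

The proof of Theorem A(2) works for every $K\ge3$. In the convergence proof, the restriction $K\le4$ enters only through Lemma 2.

For arbitrary $K$, Cauchy–Schwarz gives $\|x_a\|_*\le|I|^{1/2}\theta(I)$ for every position $a$ in a complete window $I$. Using this on windows of length $g(2^{k+1})$, the proof in Section 2 gives convergence whenever $\sum_n1/(n\,g(n))=\infty$. We do not determine the exact threshold for $K\ge5$.

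## References

1. I. Amemiya and T. Ando, *Convergence of random products of contractions in Hilbert space*, Acta Sci. Math. (Szeged) 26 (1965).
2. R. Eskandari and M. S. Moslehian, *Convergence of random products of countably infinitely many projections*, arXiv:2405.04848; *Convergence of random products of projections under infinite-periodic selections*, arXiv:2609.13957.
3. I. Halperin, *The product of projection operators*, Acta Sci. Math. (Szeged) 23 (1962).
4. H. Hundal, *An alternating projection that does not converge in norm*, Nonlinear Anal. 57 (2004).
5. L. K. Jones, *On a conjecture of Huber concerning the convergence of projection pursuit regression*, Ann. Statist. 15 (1987).
6. E. Kopecká, *When products of projections diverge*, J. London Math. Soc. 102 (2020); arXiv:1901.01921.
7. E. Kopecká and V. Müller, *A product of three projections*, Studia Math. 223 (2014).
8. E. Kopecká and A. Paszkiewicz, *Strange products of projections*, Israel J. Math. 219 (2017); arXiv:1508.05029.
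9. E. Kopecká and S. Reich, *A note on the von Neumann alternating projections algorithm*, J. Nonlinear Convex Anal. 5 (2004).
10. Í. D. L. Melo, J. X. da Cruz Neto and J. M. M. de Brito, *Strong convergence of alternating projections*, J. Optim. Theory Appl. 194 (2022).
11. A. Paszkiewicz, *The Amemiya–Ando conjecture falls*, arXiv:1203.3354.
12. A. Paszkiewicz, *In the Amemiya–Ando problem 3 is enough*, arXiv:1208.0905.
13. M. Sakai, *Strong convergence of infinite products of orthogonal projections in Hilbert space*, Appl. Anal. 59 (1995).
14. D. K. Thimm, *Most iterations of projections converge*, arXiv:2311.04663.
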